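\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Homological equivalence and residues of 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Let $Z$ be an algebraic cycle of dimension $d$ on a smooth complex
projective variety. We prove that $Z$ is homologous to zero exactly when
it is a sum of residues of rational 1-forms on subvarieties of dimension
$d+1$. Closed forms yield only algebraic equivalence. The proof gives a
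version of the polar de Rham theorem of Khesin, Rosly, and Thomas for
forms of every degree. An Appendix contains the parallel description of
crystalline homological equivalence.
\end{abstract}
\maketitle

\section{Introduction}

Rational and algebraic equivalence of $d$-cycles are both generated on
subvarieties of dimension $d+1$. The relations are the residues of the
forms $df/f$ in the first case, and of closed differentials of the third
kind in the second. For divisors and 0-cycles, the second construction
also produces homological equivalence. Griffiths \cite{Griffiths} showed
that it fails to do so in intermediate dimensions. This leaves the
problem of generating homological equivalence by data on subvarieties of
dimension $d+1$.

The closest earlier work concerns the polar homology of Khesin and Rosly
\cite{KR}, in which a chain is a subvariety with a logarithmic form and
the boundary is the residue. Khesin, Rosly, and Thomas \cite{KRT} proved
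that forms of top degree compute the cohomology of the canonical bundle,
see also \cite{Fabre}. Gorchinskiy and Rosly \cite{GR} treated an
arbitrary vector bundle by giving the top forms coefficients in a bundle
on the ambient variety. Forms of lower degree were considered already in
\cite{KR}, but there the theory does not compute Hodge cohomology: a
logarithmic 0-form is a constant, so only algebraic classes are obtained
in $H^{r,r}$.

We solve the problem by admitting all rational forms and keeping their
full polar parts. The higher order terms are required to cancel only
after summing over the subvarieties. The resulting complex computes
Hodge cohomology, and its relations among algebraic cycles are precisely
the homological ones.

\subsection{Notation}
Let $X$ be a smooth connected projective variety of dimension $n$ over
an algebraically closed field $k$. Subvarieties are closed, reduced, and
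irreducible. We omit wedge signs and write $\dlog t=dt/t$.

The Cousin complex \cite[Ch.~IV]{RD} of $\Omega^r=\Omega^r_{X/k}$ has
terms and differential
\[
C^{r,q}=\bigoplus_{\operatorname{codim}x=q}H^q_x(\Omega^r),
\qquad \partial:C^{r,q}\to C^{r,q+1},
\]
and its cohomology is $H^q(X,\Omega^r)$. Let $t=(t_1,\dots,t_q)$ be a
regular system of parameters of $A=\oh_{X,x}$. Every element of
$H^q_x(\Omega^r)$ is the class $\fr{\omega}_t$ of a form
\[
\omega\in\Omega^r_A[1/t_1\cdots t_q].
\]
We call these classes \emph{fractions}.

Let $Y\subset X$ be a subvariety with generic point $x$, and let $\eta$
be a rational form on $Y$ of degree $r-q$. Choose a lift
$\widetilde\eta\in\Omega^{r-q}_A$ and set
\[
[Y,\eta]=\fr{\dlog t_1\cdots\dlog t_q\;\widetilde\eta}_t\in C^{r,q}.
\]
This is the local Gysin image of $\eta$. It is independent of $t$ and of
the lift \cite{ElZein,CR1}. The \emph{residue} of $\eta$ is
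\[
\Res(Y,\eta)=\partial[Y,\eta].
\]
For a cycle $Z=\sum n_iV_i$ of codimension $r$, let
$[Z]=\sum n_i[V_i,1]$. Up to a universal sign, $[Z]$ is the usual
cocycle representing the class of $Z$ in $H^r(X,\Omega^r)$.

At a logarithmic pole, $\Res$ is the Poincar\'e residue. At a higher
pole, it also records normal derivatives. For example, the residue at
the origin of $ds/s^2$ on the line $s\mapsto sv$ in the plane is the
distribution $f\mapsto\partial_vf(0)$. Three such residues cancel when
$v_1+v_2+v_3=0$.

\subsection{Results}

\begin{thm}\label{thm:hom}
Let $k=\C$, and let $Z$ be a cycle of dimension $d<n$ on $X$ with
complex coefficients. The class of $Z$ in $H_{2d}(X,\C)$ vanishes if and
only if
\begin{equation}\label{eq:main}
[Z]=\sum_i\Res(Y_i,\eta_i)
\end{equation}
for finitely many subvarieties $Y_i\subset X$ of dimension $d+1$ and
rational 1-forms $\eta_i$ on $Y_i$.
\end{thm}

The following companion statement is a translation of a theorem of Bloch
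and Ogus \cite{BO}.

\begin{prop}\label{prop:closed}
Equation \eqref{eq:main} has a solution with every $\eta_i$ closed if
and only if $Z$ is a complex linear combination of cycles algebraically
equivalent to zero.
\end{prop}

For instance, let $C$ be a very general curve of genus at least 3. The
cycle $C-C^-$ is a sum of residues of 1-forms on surfaces in the
Jacobian. By \cite{Ceresa}, the forms cannot all be closed.

Theorem~\ref{thm:hom} is a case of a statement about all the Hodge
groups. For $0\le j\le\min(r,q)$, a \emph{fraction of depth $j$} is one
of the shape
\begin{equation}\label{eq:depth}
\fr{\dlog t_1\cdots\dlog t_j\;\omega}_t,\qquad
\omega\in\Omega^{r-j}_A[1/t_{j+1}\cdots t_q].
\end{equation}
Its \emph{carrier} is the subvariety of codimension $j$ defined at $x$
by $t_1=\dots=t_j=0$. Let $D^{r,q}_j\subset C^{r,q}$ be the subgroup
generated by the fractions of depth $j$, for all $x$ and $t$. Let
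\[
P^{r,q}=D^{r,q}_{\min(r,q)},\qquad
B^{r,q}=\{c\in P^{r,q}\;:\;\partial c\in P^{r,q+1}\}.
\]
For $q\le r$, the elements of $P^{r,q}$ are exactly the finite sums
$\sum[Y_i,\eta_i]$. For $q>r$, they are sums of local cohomology classes
of the structure sheaves of subvarieties of codimension $r$.

\begin{thm}\label{thm:polar}
In every characteristic and for all $r$ and $q$, the inclusion
$B^{r,\bullet}\subset C^{r,\bullet}$ induces an isomorphism
\[
H^q(B^{r,\bullet})\cong H^q(X,\Omega^r).
\]
\end{thm}

A collection of forms $\eta_i$ with total residue zero is a regular form
on $\bigcup Y_i$ in the sense of Barlet \cite{Barlet}. Thus Barlet forms
on reduced subschemes represent all of $H^q(X,\Omega^r)$ when $q\le r$.
The case $q=r$ reads as follows.

\begin{cor}\label{cor:functions}
Every class in $H^r(X,\Omega^r)$ is represented by a cocycle
$\sum[Y_i,g_i]$, where the $Y_i$ are subvarieties of codimension $r$ and
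$g_i$ is a rational function on $Y_i$.
\end{cor}

Over $\C$, the Lefschetz theorem embeds $H^b(X,\Omega^a)$ in the
cohomology of a smooth subvariety of dimension $a+b$, provided
$a+b\le n$. Singular subschemes of smaller dimension suffice, even
without nilpotents.

\begin{thm}\label{thm:lef}
For $0\le a,b\le n$, there is a reduced closed subscheme $Y\subset X$ of
pure dimension $\max(a,b)$ for which the restriction
\[
H^b(X,\Omega^a_X)\to H^b(Y,\Omega^a_Y/\mathrm{torsion})
\]
is injective.
\end{thm}

The dimension is optimal, since the target vanishes if
$\dim Y<\max(a,b)$.

In characteristic $p>0$, the same definitions apply to the de Rham--Witt
sheaves $W_m\Omega^r$. The Appendix proves the following.

\begin{thm}\label{thm:cris}
Let $k$ have characteristic $p>0$, and let $Z$ be an integral cycle of
dimension $d<n$. The class of $Z$ in rational crystalline cohomology
vanishes if and only if there is an integer $N>0$ with the following
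property: for every $m\ge1$,
\[
N[Z]=\sum_i\Res(Y_i,\eta_i)
\]
for finitely many subvarieties $Y_i$ of dimension $d+1$ and forms
$\eta_i\in W_m\Omega^1_{k(Y_i)}$, which may depend on $m$.
\end{thm}

\subsection{Simple poles}
Our construction does not bound the orders of the poles. It is natural
to ask whether the forms in \eqref{eq:main} can be chosen logarithmic at
the generic point of every divisor on the normalization of $Y_i$. We do
not decide this. They cannot in general be logarithmic along a normal
crossing divisor on a resolution, since such forms are closed.

The functions in Corollary~\ref{cor:functions} cannot all be constant
when the class is transcendental. The Corollary makes no use of the
rational structure, and it proves no case of the Hodge conjecture.

\section{The Cousin complex of $X$}

We call $z$ a \emph{divisorial point} of a subvariety $Y$ if it is the
generic point of a subvariety of codimension 1 in $Y$. When $y$ is the
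generic point of $Y$, we write $\partial_{y,z}$ for the corresponding
component of $\partial$.

Let $x$, $A$, and $t$ be as above, and let $x_i$ be the point defined by
the prime ideal $(t_1,\dots,t_i)\subset A$. We fix signs by setting
\[
\fr{\omega}_t=\partial_{x_{q-1},x_q}\cdots\partial_{x_0,x_1}(\omega),
\qquad \omega\in\Omega^r_A[1/t_1\cdots t_q].
\]
The following rules are standard consequences of the \v{C}ech
description of local cohomology, see \cite[Appendix A]{CR1}.
\begin{enumerate}
\item[(F1)] The map $\omega\mapsto\fr{\omega}_t$ is onto
$H^q_x(\Omega^r)$. Its kernel is the sum of the submodules
$\Omega^r_A[1/t_1\cdots\widehat{t_i}\cdots t_q]$.
\item[(F2)] Permuting the $t_i$ changes $\fr{\omega}_t$ only by a sign.
\item[(F3)] Let $y=x_{q-1}$, and view $t'=(t_1,\dots,t_{q-1})$ as a
system of parameters at $y$. Then
$\partial_{y,x}\fr{\omega}_{t'}=\fr{\omega}_t$.
\item[(F4)] Each component $\partial_{y,z}$ commutes with right
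multiplication by forms regular at $z$.
\end{enumerate}
In (F4), the closure of $y$ may be singular at $z$.

We will need two further properties of differential forms.

\begin{lemma}\label{lem:local}
Let $z\in X$ be a point of codimension $q$ with local ring $(A,\m)$.
\begin{enumerate}
\item[(a)] For $e\ge1$, the group $\Omega^e_A$ is generated by the forms
$\alpha\dlog u$ with $\alpha\in\Omega^{e-1}_A$ and $u\in A^*$.
\item[(b)] For each $\gamma\in H^q_z(\Omega^e)$ there is an $M\ge1$ such
that $\gamma\dlog h=0$ for all $h\in1+\m^M$.
\end{enumerate}
\end{lemma}

\noindent\textsc{Proof:} Every element of $A$ is a sum of units, and
$du=u\dlog u$. This gives (a). The class $\gamma$ is killed by some
power $\m^N$. If $h\in1+\m^{N+1}$, then $\dlog h\in\m^N\Omega^1_A$,
which gives (b). \qed

\medskip
\noindent\textsc{Proof of Proposition~\ref{prop:closed}:} Let $r=n-d$.
The Cousin complex is functorial for maps of abelian sheaves, so the
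exterior derivative makes $C^{\bullet,\bullet}$ a double complex. It is
the complex of sections of a flasque resolution of the de Rham complex,
and the filtration by $q$ is the filtration by codimension of support.
The associated spectral sequence is therefore the coniveau spectral
sequence. By purity, $E_1^{r,r}$ has a basis consisting of the classes
$[V,1]$. Bloch and Ogus \cite[\S7]{BO} prove that the image of
\[
d_1:E_1^{r-1,r}\to E_1^{r,r}
\]
is the span of the cycles algebraically equivalent to zero. If the
$\eta_i$ are closed, then $\sum[Y_i,\eta_i]$ defines an element of
$E_1^{r-1,r}$. By \eqref{eq:main}, $Z$ lies in the image of $d_1$.

Conversely, the algebraically trivial cycles are generated by the cycles
$\nu_*D$, where $\nu:\widetilde Y\to Y$ is a resolution of a subvariety
of dimension $d+1$ and $D$ is an algebraically trivial divisor on
$\widetilde Y$. There is a closed differential of the third kind $\eta$
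on $\widetilde Y$ with residue $D$. The trace of a proper morphism is a
map of residual complexes \cite[VII.2.1]{RD}. Applying it to
$\widetilde Y\to X$ gives $\Res(Y,\eta)=\pm[\nu_*D]$. \qed

\section{The moving lemma for fractions}

We will raise the depth of a fraction by subtracting the boundary of a
class $\beta\dlog h$. The function $h$ is chosen very close to 1 at the
unwanted poles of $\beta$. This use of a modulus goes back to
Rosenlicht's local symbols on curves \cite[Ch.~III]{Serre}, and it
underlies the reciprocity sheaves of \cite{KSY}. Here it is applied to
local cohomology classes, one normal direction at a time.

\begin{lemma}\label{lem:approx}
Let $Y\subset X$ be a subvariety. Let $\Sigma$ be a non-empty finite set
of divisorial points of $Y$ containing all those at which $Y$ is
singular. Fix $M\ge1$ and units $u_z\in\oh_{X,z}^*$ for $z\in\Sigma$.
There is a function $h\in k(X)^*$ with the following properties.
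\begin{enumerate}
\item[(i)] For $z\in\Sigma$, we have $h\in u_z(1+\m_z^M)$.
\item[(ii)] At each divisorial point $z\notin\Sigma$ of $Y$, either $h$
is a unit of $\oh_{X,z}$, or one of $h$, $h^{-1}$ lies in $\oh_{X,z}$
and restricts to a uniformizer of $\oh_{Y,z}$.
\end{enumerate}
\end{lemma}

\noindent\textsc{Proof:} The points of $\Sigma$ have the same
codimension, so they are the closed points of the semi-local ring of $X$
at $\Sigma$. The Chinese remainder theorem gives a function $h_0$
satisfying (i).

Let $\mathcal I\subset\oh_X$ be the ideal of functions whose germ at
each $z\in\Sigma$ lies in $\m_z^M$. Its zero set is the closure $W$ of
$\Sigma$. Fix a very ample line bundle $\oh(1)$. By prime avoidance we
can write
\[
h_0=a_0/b_0,\qquad a_0,b_0\in H^0(X,\oh(N)),
\]
where neither section vanishes at a point of $\Sigma$. After multiplying
both by a power of a section with the same property, we may assume that
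$\mathcal I(N-1)$ is globally generated.

Let $Y^\circ$ be the smooth locus of $Y\setminus W$. It contains every
divisorial point of $Y$ outside $\Sigma$. The sections of
$\mathcal I(N)$ generate the 1-jets of $\oh(N)$ at every closed point of
$Y^\circ$. Hence, for a given closed point, the condition that
$a_0+a_1$ have zero 1-jet on $Y^\circ$ has codimension $\dim Y+1$ in
the space of sections $a_1\in H^0(X,\mathcal I(N))$. So for general
$a_1$, the section $a=a_0+a_1$ has a smooth divisor of zeros on
$Y^\circ$.

Choose $b=b_0+b_1$ in the same way. Since $\mathcal I(N)$ is globally
generated, we may also require that $b$ not vanish at any of the
finitely many divisorial points of $Y^\circ$ at which $a$ vanishes. Then
$h=a/b$ satisfies (i) and (ii). \qed

\begin{prop}\label{prop:move}
If $j<q$ and $j<r$, then
\[
D^{r,q}_j\subset D^{r,q}_{j+1}+\partial C^{r,q-1}.
\]
\end{prop}

\noindent\textsc{Proof:} Let $c$ be a fraction of depth $j$ at $x$, with
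parameters $t$. By Lemma~\ref{lem:local}(a), applied with $e=r-j$, we
may assume
\[
c=\fr{\theta\dlog u}_t,\qquad
\theta=\dlog t_1\cdots\dlog t_j\;\alpha,
\]
where $u\in A^*$ and $\alpha\in\Omega^{r-j-1}_A[1/t_{j+1}\cdots t_q]$.

Let $y$ be the point defined by $t'=(t_1,\dots,t_{q-1})$, let $Y$ be its
closure, and let
\[
\beta=\fr{\theta}_{t'}\in H^{q-1}_y(\Omega^{r-1}).
\]
Since $j<q$, the list $t'$ contains $t_1,\dots,t_j$. By (F3) and (F4),
\begin{equation}\label{eq:lift}
(\partial_{y,x}\beta)\dlog u=c.
\end{equation}

The function $t_q$ is a unit at $y$. We can therefore choose an affine
neighborhood $U\subset X$ of $y$, not containing $x$, such that
\begin{enumerate}
\item[(1)] $t_1,\dots,t_{q-1}$ are regular on $U$ and generate the ideal
of $Y\cap U$,
\item[(2)] $Y\cap U$ is smooth,
\item[(3)] $\alpha\in\Omega^{r-j-1}(U)[1/t_{j+1}\cdots t_{q-1}]$.
\end{enumerate}
Let $\Sigma$ be the set of divisorial points of $Y$ outside $U$. It is
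finite and contains $x$. Choose $M$ so that Lemma~\ref{lem:local}(b)
holds for each of the classes $\partial_{y,z}\beta$ with $z\in\Sigma$.
Let $h$ be given by Lemma~\ref{lem:approx} for
\[
u_x=u,\qquad u_z=1\quad(z\in\Sigma,\ z\ne x).
\]
Since $h$ is a unit at $x$, it is a unit at $y$. We may thus form
\[
\xi=\beta\dlog h=\fr{\theta\dlog h}_{t'}\in C^{r,q-1}.
\]
We compute $\partial_{y,z}\xi$ at each divisorial point $z$ of $Y$.

\begin{enumerate}
\item[(i)] Suppose $z=x$. By (F4), the choice of $M$, and
\eqref{eq:lift},
\[
\partial_{y,x}\xi=(\partial_{y,x}\beta)\big(\dlog u+\dlog(h/u)\big)=c.
\]

\item[(ii)] Suppose $z\in\Sigma$ and $z\ne x$. By (F4) and the choice of
$M$,
\[
\partial_{y,z}\xi=(\partial_{y,z}\beta)\dlog h=0.
\]

\item[(iii)] Suppose $z\in U$ and $h$ is a unit at $z$. By (1) and (2),
$t'$ extends to a regular system of parameters $(t',s)$ at $z$. By (3),
the form $\theta\dlog h$ needs no denominator $s$. So (F3) and (F1) give
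\[
\partial_{y,z}\xi=\fr{\theta\dlog h}_{(t',s)}=0.
\]

\item[(iv)] Suppose $z\in U$ and $h$ is not a unit at $z$. For one of
the two functions $s=h^{\pm1}$, the list $(t',s)$ is a regular system of
parameters at $z$. By (F3) and (F2),
\[
\partial_{y,z}\xi=
\pm\fr{\dlog t_1\cdots\dlog t_j\dlog s\;\alpha}_{\tau},
\]
where $\tau=(t_1,\dots,t_j,s,t_{j+1},\dots,t_{q-1})$. By (3), the
denominator of $\alpha$ at $z$ involves only $t_{j+1},\dots,t_{q-1}$.
This is a fraction of depth $j+1$.
\end{enumerate}

Case (iv) occurs for finitely many $z$. Summing the four cases, we find
$c-\partial\xi\in D^{r,q}_{j+1}$. \qed

\medskip
By (F1), we have $D^{r,q}_0=C^{r,q}$. Applying
Proposition~\ref{prop:move} successively for
$j=0,\dots,\min(r,q)-1$ gives
\begin{equation}\label{eq:span}
C^{r,q}=P^{r,q}+\partial C^{r,q-1}
\end{equation}
for all $r,q\ge0$, where $C^{r,-1}=0$.

\section{Comparing the two complexes}

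\noindent\textsc{Proof of Theorem~\ref{thm:polar}:} Let $c\in C^{r,q}$
be a cocycle. By \eqref{eq:span}, it differs by a boundary from an
element $c'\in P^{r,q}$. Since $\partial c'=0$, we have $c'\in B^{r,q}$.
The map on cohomology is therefore surjective.

For injectivity, suppose $c\in P^{r,q}$ and $c=\partial\xi$ with
$\xi\in C^{r,q-1}$. We may assume $q\ge1$. Applying \eqref{eq:span} in
degree $q-1$, we change $\xi$ by a boundary so that
$\xi\in P^{r,q-1}$. This does not change $\partial\xi=c$, so
$\xi\in B^{r,q-1}$. \qed

\medskip
Corollary~\ref{cor:functions} is the surjectivity statement for $q=r$.

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:hom}:} Let $r=n-d$. The class
of $Z$ in $H^{2r}(X,\C)$ has type $(r,r)$, so it vanishes exactly when
its image in $H^r(X,\Omega^r)$ does. The latter is represented, up to a
non-zero constant, by $[Z]\in B^{r,r}$. By Theorem~\ref{thm:polar}, it
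vanishes exactly when $[Z]=\partial\xi$ for some $\xi\in P^{r,r-1}$. The
elements of $P^{r,r-1}$ are the sums $\sum[Y_i,\eta_i]$ in which $Y_i$
has dimension $d+1$ and $\eta_i$ has degree 1. \qed

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:lef}:} Let
\[
r=n-a,\qquad q=n-b,\qquad j=\min(r,q).
\]
We may assume $H^b(X,\Omega^a)\ne0$. Choose cocycles
$c_1,\dots,c_l\in P^{r,q}$ representing a basis of the Serre dual space
$H^q(X,\Omega^r)$. Write each as a finite sum of fractions of depth $j$,
and let $Y$ be the reduced union of all their carriers. It has pure
dimension $n-j=\max(a,b)$.

Let $\mathcal K^\bullet$ be the Cousin resolution of the sheaf
$\Omega^n$. It is an injective resolution, and
$\operatorname{Hom}(\Omega^a,\mathcal K^\bullet)=C^{r,\bullet}$.
Multiplication by $c_i$ is a map of complexes
\[
\mu_i:\Omega^a_X\to\mathcal K^\bullet[q].
\]
The induced map $H^b(X,\Omega^a)\to H^n(X,\Omega^n)$ is the Serre
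pairing with $c_i$, up to sign.

We claim that $\mu_i$ factors through $\Omega^a_Y/\mathrm{torsion}$.
Consider one of the fractions \eqref{eq:depth} occurring in $c_i$, at a
point $x$ and with carrier $V\subset Y$. Let
$\alpha\in\Omega^a_{X,x}$ restrict to zero at the generic point of $V$.
As $V$ is smooth at $x$, the restriction of $\alpha$ is zero in
$\Omega^a_{V,x}$. Hence $\alpha$ lies in the ideal generated by
\[
t_1,\dots,t_j,\ dt_1,\dots,dt_j.
\]
Each of $t_1,\dots,t_j$ kills the fraction by (F1), since it clears the
corresponding pole. Each of $dt_1,\dots,dt_j$ kills the form
$\dlog t_1\cdots\dlog t_j$. This proves the claim.

A class in $H^b(X,\Omega^a)$ which restricts to zero on $Y$ therefore
pairs to zero with every $c_i$. By Serre duality, it vanishes. \qed

\appendix
\section{Residues of de Rham--Witt forms}

\subsection{}
Let $k$ have characteristic $p>0$, and fix $m\ge1$. Write $[t]$ for the
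Teichm\"uller lift of a function, and let $\dlog t=d[t]/[t]$. We use
three known results.

\begin{enumerate}
\item[(W1)] The sheaf $W_m\Omega^r$ is a coherent $W_m\oh_X$-module, and
inverting a function $t$ amounts to inverting $[t]$. As an abelian
sheaf, it is a finite successive extension of locally free
$\oh_X$-modules \cite[I.1, I.3.9]{Illusie}.

\item[(W2)] For $\eta\in W_m\Omega^{r-q}_{k(Y)}$, the fraction
$[Y,\eta]$ is independent of the parameters and the lift. Up to sign, it
is the local Gysin image of $\eta$. For a cycle $Z$ of codimension $r$,
the cocycle $[Z]$ represents the cycle class in $H^r(X,W_m\Omega^r)$, up
to a universal sign \cite[II.3, II.4]{Gros}, \cite[\S2]{CR2}.

\item[(W3)] We have
$H^r(X,W\Omega^r)=\varprojlim_mH^r(X,W_m\Omega^r)$. After tensoring with
$\Q$, this group is the part of $H^{2r}_{\mathrm{cris}}(X/W)\otimes\Q$
with slopes in $[r,r+1)$ \cite[II.2.1, II.3.5]{Illusie}. The crystalline
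class of $Z$ has slope $r$, and it corresponds to the limit of the cycle
classes in (W2) \cite{Gros}.
\end{enumerate}

By (W1), the local cohomology of $W_m\Omega^r$ at a point of codimension
$q$ is concentrated in degree $q$. Its Cousin complex is therefore a
resolution \cite[IV.2.6]{RD}. Rules (F1)--(F4) hold, with $[t_i]$ in
place of $t_i$ in the denominators.

\subsection{}
The analogue of Lemma~\ref{lem:local} requires one more degree in part
(a).

\begin{lemma}\label{lem:witt}
Let $z\in X$ be a point of codimension $q$ with local ring $(A,\m)$.
\begin{enumerate}
\item[(a)] For $e\ge2$, the group $W_m\Omega^e_A$ is generated by the
forms $\alpha\dlog u$ with $\alpha\in W_m\Omega^{e-1}_A$ and $u\in A^*$.
\item[(b)] For each $\gamma\in H^q_z(W_m\Omega^e)$ there is an $M\ge1$
such that $\gamma\dlog h=0$ for all $h\in1+\m^M$.
\end{enumerate}
\end{lemma}

\noindent\textsc{Proof:} (a) The graded pieces of the $V$-filtration on
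$W_m(A)$ are copies of $A$, which is additively generated by units. So
$W_m(A)$ is additively generated by the elements $V^i[u]$ with
$u\in A^*$. It follows that $W_m\Omega^e_A$ is generated as a module by
products of $e$ forms $dV^i[u]$. It suffices to treat a product of two.

Let $i\le l$. The projection formula and the identities $FdV=d$ and
$F\dlog u=\dlog u$ give
\[
V^l[v]\;dV^i[u]=V^l\big([v]\,F^{l-i}d[u]\big)
=V^l\big[vu^{p^{l-i}}\big]\dlog u.
\]
Differentiating, we obtain
\[
dV^l[v]\;dV^i[u]=dV^l\big[vu^{p^{l-i}}\big]\dlog u,
\]
which has the required shape.

(b) Let $s_1,\dots,s_q$ generate $\m$, and let $J\subset W_m(A)$ be the
ideal generated by their Teichm\"uller lifts. By (F1), the class
$\gamma$ is killed by some power $J^N$. Let
\[
L=p^{m-1}(N+1),\qquad\mathfrak a=(s_1^L,\dots,s_q^L).
\]
The $V$-filtration shows that the kernel of
$W_m(A)\to W_m(A/\mathfrak a)$ is additively generated by the elements
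\[
V^i[s_l^Lf]=[s_l]^{L/p^i}\,V^i[f],\qquad 0\le i<m,\quad f\in A.
\]
These lie in $J^{N+1}$. Choose $M$ with $\m^M\subset\mathfrak a$. For
$h\in1+\m^M$, we then have $[h]-1\in J^{N+1}$. Hence
$\dlog h\in J^NW_m\Omega^1_A$. \qed

\subsection{}
The proof of Proposition~\ref{prop:move} used only (F1)--(F4),
Lemma~\ref{lem:local}, and Lemma~\ref{lem:approx}. The last of these
does not involve forms. With Lemma~\ref{lem:witt} in place of
Lemma~\ref{lem:local}, the same proof applies to $W_m\Omega^r$ whenever
\[
j<q\qquad\text{and}\qquad r-j\ge2.
\]

Let $r=n-d$ and $q=r-1$. Both conditions hold for $j=0,\dots,r-2$.
Therefore every Cousin cochain of $W_m\Omega^r$ in degree $r-1$ differs
by a boundary from a sum
\[
\sum_i[Y_i,\eta_i],\qquad\dim Y_i=d+1,\quad
\eta_i\in W_m\Omega^1_{k(Y_i)}.
\]
By (W2), the class of $NZ$ in $H^r(X,W_m\Omega^r)$ vanishes exactly when
$N[Z]$ is the boundary of such a sum. By (W3), the rational crystalline
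class of $Z$ vanishes exactly when a single $N>0$ has this property for
all $m$. This proves Theorem~\ref{thm:cris}. \qed

\end{document}
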